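\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ds}{\mathrm{Dis}}
\newcommand{\thr}{\mathrm{Th}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\DF}{\mathrm{Diff}}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sum of squares of degrees via walks on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Abrego, Fern\'andez-Merchant, Neubauer and Watkins found all graphs with $v$ vertices and $e$ edges that maximize the sum of the squares of the degrees. They also decided, for every $(v,e)$, how the quasi-star compares with the quasi-complete graph. We give short, self-contained proofs of these results, including all cases of equality.

The classification amounts to maximizing the sum of the squared heights of a $\pm1$ walk whose sum of heights is given, and a single exchange solves that problem. The comparison follows from one polynomial identity and concavity. The theorem of Ahlswede and Katona is obtained along the way.
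\end{abstract}

\section{Introduction}

For a simple graph $G$ with degrees $d_1,\dots,d_v$, put $P_2(G)=\sum d_i^2$. Write $\G(v,e)$ for the class of simple graphs of order $v$ and size $e$, and call a member of this class \emph{optimal} if no other member has a larger value of $P_2$. There are two natural questions:
\begin{enumerate}
\item How large can $P_2$ be on $\G(v,e)$?
\item Which graphs are optimal?
\end{enumerate}

The answers involve two constructions. Put $e'=\binom v2-e$ and write $e=\binom k2+t$ with $0\le t<k$. The \emph{quasi-complete} graph $\QC(v,e)$ consists of a clique on $k$ vertices, $t$ edges joining one further vertex to the clique, and isolated vertices. The \emph{quasi-star} $\QS(v,e)$ is the complement of $\QC(v,e')$. Their values of $P_2$ are, respectively,
\begin{equation}\label{eq:CS}
\begin{aligned}
C(v,e)&=k(k-1)^2+t^2+(2k-1)t,\\
S(v,e)&=C(v,e')-2(v-1)(e'-e).
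\end{aligned}
\end{equation}

After work of Katz \cite{Ka} on $(0,1)$-matrices, Ahlswede and Katona \cite{AK} proved that one of these two graphs is always optimal. Other proofs are due to Brualdi and Solheid \cite{BS}, Olpp \cite{Olp} and Bey \cite{Bey}. Peled, Petreschi and Sterbini \cite{PPS} and Byer \cite{By} confined the optimal graphs to six families.

\'Abrego, Fern\'andez-Merchant, Neubauer and Watkins \cite{AFNW} completed the solution. Their three main theorems are Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} below (Theorems 1, 2 and 6 in the arXiv version of \cite{AFNW}). Wagner and Wang \cite{WW} independently located the sign changes of $S-C$. Later, Kuzmanovski and Radcliffe \cite{KuR} classified the optimal shifted graphs by their reflect-push method, which applies to more general weighted problems.

We prove all three theorems from first principles. In \cite{AFNW}, the classification is an induction through the six families, supported by a lemma with six cases. Here it follows from one exchange, applied directly to an arbitrary threshold graph (Lemma \ref{lem:central}). The comparison of $S$ and $C$ in \cite{AFNW} uses estimates with square roots and direct calculation for $v\le28$. Here the identity (\ref{eq:diff}) replaces both.

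Several ingredients come from earlier work. The description of threshold graphs by dominant and isolated vertices is classical \cite{CH,MP}, and Keough and Radcliffe \cite{KeR} used moves on the resulting binary words for other extremal problems. Our walk is the familiar boundary path of a shifted Ferrers diagram. Lemma \ref{lem:walk}(c) is a shifted analogue of the criterion for rook equivalence of Ferrers boards \cite{FS,GJW}; see also \cite{NV} on diagonal sequences. The principle of rearranging a diagram within its diagonals and then moving a cell to a later diagonal underlies both \cite{AFNW} and \cite{KuR}. Formulas (\ref{eq:diag}) and (\ref{eq:slope}), and a special case of (\ref{eq:tri}), appear in \cite{AFNW} and are proved again here. What this paper adds is the decomposition of the walk in Section \ref{sec:central}, and the identity (\ref{eq:diff}) together with its use through concavity.

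\section{Statements of the main results}

\subsection{Threshold graphs}

Let $\ds(v,e)$ be the set of partitions $\pi=(a_0>a_1>\cdots)$ of $e$ into distinct parts smaller than $v$. We also regard $\pi$ as a subset of $\{1,\dots,v-1\}$. The \emph{threshold graph} $\thr(\pi)$ has vertices $0,\dots,v-1$ and edges $\{t,t+s\}$ for $1\le s\le a_t$. We identify isomorphic graphs.

\begin{lemma}[\cite{PPS}]\label{lem:thr}
Every optimal graph in $\G(v,e)$ is $\thr(\pi)$ for some $\pi\in\ds(v,e)$.
\end{lemma}

\subsection{The diagonal sequence and the walk}

The \emph{diagonal sequence} of $\pi$ is $\delta(\pi)=(\delta_1,\delta_2,\dots)$, where $\delta_i$ counts the edges $\{x,y\}$ of $\thr(\pi)$ with $x+y=i$.

A \emph{walk} is a sequence of \emph{heights} $h=(h_0,\dots,h_{v-1})$ with $h_0=0$ and $h_i-h_{i-1}=\pm1$. Its \emph{word} lists its steps, with $\Up$ for up and $\Dn$ for down. To $\pi$ we assign the walk whose $i$th step is $\Up$ exactly when $v-i\in\pi$. This is a bijection from the subsets of $\{1,\dots,v-1\}$ to the walks. For example, $(6,4,3)\in\ds(8,13)$ has word $\Dn\Up\Dn\Up\Up\Dn\Dn$ and walk $(0,-1,0,-1,0,1,0,-1)$.

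\begin{lemma}\label{lem:walk}
Let $h$ be the walk of $\pi\in\ds(v,e)$. Then
\begin{enumerate}
\item[(a)] $\sum h_i=2e-\binom v2$;
\item[(b)] $P_2(\thr(\pi))-\frac12\sum h_i^2$ depends only on $v$ and $e$;
\item[(c)] the multiset of heights of $h$ determines $\delta(\pi)$.
\end{enumerate}
\end{lemma}

Call $\pi$ and its walk \emph{optimal} when $\thr(\pi)$ is optimal. By the two lemmas, \emph{a walk is optimal if and only if it maximizes $\sum h_i^2$ among the walks with the same length and the same sum of heights.}

\begin{theorem}[\cite{AFNW}]\label{thm:1}
Every optimal graph in $\G(v,e)$ is a threshold graph whose diagonal sequence is that of $\QS(v,e)$ or that of $\QC(v,e)$.
\end{theorem}

\subsection{Optimal graphs}

Define integers $k,j,k',j'$ by
\begin{equation}\label{eq:kj}
e=\binom{k+1}2-j=\binom v2-\binom{k'+1}2+j',\qquad 1\le j\le k,\quad 1\le j'\le k'.
\end{equation}
These conditions determine them uniquely. Each of the following partitions is said to \emph{exist} when the condition beside it holds. A hat marks an omitted part, and $\pi_{1.1}$ is empty when $e=0$.
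\[
\begin{array}{ll}
\pi_{1.1}=(v-1,\dots,k'+1,j') & \text{always},\\[2pt]
\pi_{1.2}=(v-1,\dots,\widehat{2k'-j'-1},\dots,k'-1) & k'+1\le 2k'-j'-1\le v-1,\\[2pt]
\pi_{1.3}=(v-1,\dots,k'+1,2,1) & j'=3,\ v\ge4,\\[2pt]
\pi_{2.1}=(k,\dots,\widehat{j},\dots,1) & \text{always},\\[2pt]
\pi_{2.2}=(2k-j-1,k-2,\dots,1) & k+1\le 2k-j-1\le v-1,\\[2pt]
\pi_{2.3}=(k,\dots,3) & j=3,\ v\ge4.
\end{array}
\]
The definitions give $\thr(\pi_{1.1})=\QS(v,e)$ and $\thr(\pi_{2.1})=\QC(v,e)$.

\begin{theorem}[\cite{AFNW}]\label{thm:2}
Let $v\ge1$ and $0\le e\le\binom v2$. Every optimal partition in $\ds(v,e)$ is in the list above. The existing partitions $\pi_{1.i}$ share one diagonal sequence, and they are all optimal if $S(v,e)\ge C(v,e)$. The existing partitions $\pi_{2.i}$ share one diagonal sequence, and they are all optimal if $S(v,e)\le C(v,e)$. In particular, the maximum of $P_2$ on $\G(v,e)$ is the larger of $S(v,e)$ and $C(v,e)$.
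\end{theorem}

\subsection{Quasi-star versus quasi-complete}

Fix $v$, and put $\DF(e)=S(v,e)-C(v,e)$ and $m=\frac12\binom v2$. Let $k_0$ be the positive integer with $\binom{k_0}2\le m<\binom{k_0+1}2$. Set $e_0=\binom{k_0}2$, $b_0=m-e_0$, and
\[
q_0=\frac{(2v-5)^2-2(2k_0-3)^2+1}{4},\qquad
R_0=\frac{8b_0(k_0-2)}{(2v-5)^2-2(2k_0-4)^2-1}.
\]
The number $R_0$ is used only when $q_0<0$, and is taken to be $0$ when $b_0=0$.

\begin{theorem}[\cite{AFNW}]\label{thm:3}
We have $\DF(e')=-\DF(e)$, and $\DF(e)=0$ if $e\le3$ or $e=m$. For integers $e$ with $4\le e<m$, the sign of $\DF(e)$ is as follows.
\begin{enumerate}
\item If $q_0>0$, then $\DF(e)>0$, except that $\DF(e)=0$ when $e=e_0$ and
\begin{equation}\label{eq:pell}
(2v-3)^2-2(2k_0-1)^2\in\{-1,7\}.
\end{equation}
\item If $q_0<0$, then $\DF(e)$ is positive, zero or negative according as $e$ is less than, equal to or greater than $m-R_0$.
\item If $q_0=0$, then $\DF(e)>0$ for $e<e_0$ and $\DF(e)=0$ for $e\ge e_0$.
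\end{enumerate}
\end{theorem}

This gives the sign of $\DF(e)$ for all $0\le e\le\binom v2$. In the arXiv version of \cite{AFNW}, condition (\ref{eq:pell}) is misprinted in the statement, with $2k_0-3$ for $2k_0-1$. The proof there has the form given here.

\section{Proofs of Lemmas \ref{lem:thr} and \ref{lem:walk}}

\begin{proof}[Proof of Lemma \ref{lem:thr}]
The case $v=1$ is trivial. Let $G$ be optimal with $v\ge2$, and let $x$ be a vertex of largest degree. If a non-neighbor $y\ne x$ of $x$ had a neighbor $z$, replacing the edge $yz$ by $yx$ would increase $P_2$ by $2(d_x-d_z+1)>0$. So $G$ has a vertex of degree $v-1$ or $0$. Adjoining a vertex of either kind to a graph changes $P_2$ by an amount that depends only on the order and size of that graph. Hence deleting this vertex from $G$ leaves an optimal graph, which by induction is some $\thr(\mu)$. Then $G$ is $\thr(\mu\cup\{v-1\})$ or $\thr(\mu)$, taken on $v$ vertices.
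\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Insert the edges of $\thr(\pi)$ in lexicographic order. Since $t+a_t$ is nonincreasing in $t$, just before the edge $\{x,y\}$ with $x<y$ is inserted, $x$ has degree $y-1$ and $y$ has degree $x$. So this edge adds $2(x+y)$ to $P_2$, and
\begin{equation}\label{eq:diag}
P_2(\thr(\pi))=2\sum_i i\,\delta_i.
\end{equation}

Fix $s$ with $1\le s\le v-1$, and let $c$ be the number of parts of $\pi$ that are at least $s$. The edges of the form $\{t,t+s\}$ have endpoint sums $s,s+2,\dots,s+2c-2$. Moreover $h_{v-s}=2c-(v-s)$, so $s+2c=v+h_{v-s}$. Telescoping for each $s$ and summing, we get, for any function $f$,
\[
\sum_i\delta_i\bigl(f(i+2)-f(i)\bigr)=\sum_{s=1}^{v-1}f(v+h_s)-\sum_{s=1}^{v-1}f(s).
\]
The choice $f(x)=x$ gives (a). For $f(x)=x^2$ the left side is $2P_2(\thr(\pi))+4e$ by (\ref{eq:diag}), and with (a) this gives (b). If $f$ is the indicator function of $\{n+2,n+4,\dots\}$, the left side is $\delta_n$, which gives (c).
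\end{proof}

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

Both theorems rest on the next lemma, which is proved in Section \ref{sec:central}. Exponents denote repetition and may be zero unless otherwise stated.

\begin{lemma}\label{lem:central}
Let $h$ be an optimal walk with $v\ge2$ in which some occurrence of the maximum precedes some occurrence of the minimum. Then the word of $h$ has one of the forms
\begin{enumerate}
\item[(i)] $\Up^p\Dn^r$ or $\Up^p\Dn^r\Up\Dn^s$;
\item[(ii)] $\Up^x\Dn\Up^s\Dn^r$ with $2\le s\le r$;
\item[(iii)] $\Up^p\Dn^r\Up\Up$ with $r\ge1$.
\end{enumerate}
\end{lemma}

The theorems are trivial for $e=0$ and $e=\binom v2$, so let $0<e<\binom v2$.

Complementation in $\{1,\dots,v-1\}$ replaces the walk $h$ by $-h$. It therefore preserves optimality and equality of multisets of heights. Also, the pair $(k',j')$ for $e'$ is the pair $(k,j)$ for $e$, and complementation carries $\pi_{1.i}$ for $e'$ to $\pi_{2.i}$ for $e$, with the same condition for existence.

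If $h$ is optimal, then Lemma \ref{lem:central} applies to $h$ or to $-h$. Form (i) describes a run of parts $v-1,v-2,\dots$ followed by at most one more part, and this is $\pi_{1.1}$. Form (ii) is $\pi_{1.2}$ with $k'=r+2$ and $j'=r+2-s$. Form (iii) is $\pi_{1.3}$ with $k'=r+2$ and $j'=3$. The restrictions on $r$ and $s$ give $1\le j'\le k'$, as (\ref{eq:kj}) requires, and the conditions for existence. So every optimal partition is in the list.

Next we compare heights. If $\pi_{1.2}$ exists, put $x=v-2k'+j'$ and $n=k'-j'-1$. The words of $\pi_{1.1}$ and $\pi_{1.2}$ are
\[
\Up^x\,(\Up^n\Dn^n)(\Dn\Up)\,\Dn^{j'-1}
\qquad\text{and}\qquad
\Up^x\,(\Dn\Up)(\Up^n\Dn^n)\,\Dn^{j'-1}.
\]
Each block in parentheses starts and ends at height $x$, so the two walks have the same multiset of heights. If $\pi_{1.3}$ exists, its word comes from that of $\pi_{1.1}$ by changing the final $\Up\Dn\Dn$ to $\Dn\Up\Up$, which just reverses the last three heights.

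By Lemma \ref{lem:walk}, the existing $\pi_{1.i}$ all have the same diagonal sequence and the value $P_2=S(v,e)$. By complementation, the existing $\pi_{2.i}$ all have the same diagonal sequence and the value $C(v,e)$. The list contains every optimal partition, so by Lemma \ref{lem:thr} the maximum of $P_2$ is the larger of these two values. Theorems \ref{thm:1} and \ref{thm:2} follow. \qed

\section{Proof of Lemma \ref{lem:central}}\label{sec:central}

Let $p$ be the maximum and $q$ the minimum of $h$, and put $r=p-q\ge1$. Mark the first visits to $0,1,\dots,p$. In the part of the walk after the marked $p$, mark the first visits to $p-1,\dots,q$. The marked terms form a walk
\[
T=(0,1,\dots,p,p-1,\dots,q)
\]
with word $\Up^p\Dn^r$.

By parity, the number of terms between two successive marks is even. Split these terms into consecutive \emph{pairs}. Do the same with the terms after the last mark, except that if their number is odd, the first of them is left as a \emph{single}. This term equals $q+1$. Call the pairs and the single \emph{pieces}. A pair has values $\{y,y+1\}$ with $q\le y<p$, and we call $y$ its \emph{level}. The single is given level $q$.

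\medskip
\noindent\textbf{Claim.} \emph{There is at most one piece.}
\medskip

Any collection of pairs of consecutive integers, each meeting $[q,p]$, can be inserted into $T$ to give a walk: for each pair, replace a suitable term $x$ of $T$ by $x,x\pm1,x$. The result still ends at $q$, so either $q+1$ or $q-1$ can then be appended. Thus we can rebuild a walk from $T$ and the pieces even after lowering one piece by $1$ and raising another, a pair, by $1$. Here lowering the single means replacing it by $q-1$. In the multiset of heights, lowering a piece of level $z$ replaces $z+1$ by $z-1$, and raising a pair of level $y$ replaces $y$ by $y+2$.

Suppose there are two pieces. Name their levels $z\le y$ so that the piece of level $y$ is a pair; this is possible because the single has the lowest possible level. Lower the first piece and raise the second. The new walk has the same length and the same sum of heights, while its sum of squares is larger by
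\[
(y+2)^2-y^2+(z-1)^2-(z+1)^2=4(y-z+1)>0.
\]
This contradicts optimality and proves the claim.

\medskip
It remains to read off the word. If there is no piece, then $h=T$, which has form (i). A piece after the last mark appends $\Up$, $\Up\Dn$ or $\Up\Up$ to $\Up^p\Dn^r$, giving form (i) or (iii). Because the marks are first visits, a pair between the marks $x$ and $x-1$ of the descent is $(x+1,x)$, giving form (i). For the same reason, a pair between the marks $x$ and $x+1$ of the ascent is $(x-1,x)$. The word is then $\Up^x\Dn\Up^s\Dn^r$ with $s=p-x+1$, and $2\le s\le r$ because $q+1\le x\le p-1$. This is form (ii). \qed

\medskip
For example, the walk of $(6,4,3)\in\ds(8,13)$ has two pairs of level $-1$. With the pieces in brackets, the exchange is
\[
0,[-1,0],[-1,0],1,0,-1\quad\longrightarrow\quad 0,1,0,[1,0],-1,[-2,-1].
\]
It produces the partition $(7,5,1)$ and increases $P_2$ from $114$ to $116$.

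\section{Proof of Theorem \ref{thm:3}}

In this section $e$ may be any real number in $[0,\binom v2]$. Write
\[
e=\binom k2+t,\qquad e'=\binom l2+u,\qquad 0\le t\le k,\quad 0\le u\le l,
\]
with positive integers $k,l$, and define $C$, $S$ and $\DF$ through (\ref{eq:CS}). The two representations of a triangular number give the same value of $C$, so $\DF$ is well defined and continuous.

By (\ref{eq:CS}), $\DF(e')=-\DF(e)$, and so $\DF(m)=0$. For $e=0,1,2,3$ we have $\DF(e)=0$, since the quasi-star and the quasi-complete graph either coincide or are a three-edge star and a triangle. If $v\le4$, then $m\le3$ and there is nothing more to prove. Assume from now on that $v\ge5$. Then $3\le k_0\le v-2$ and $\DF(4)=20-18>0$.

\begin{lemma}\label{lem:identity}
With $a=v-k$ and $b=v-l$,
\begin{equation}\label{eq:diff}
\DF(e)=ab(a-b)+t(2b-1-t)-u(2a-1-u).
\end{equation}
On an interval where $k$ and $l$ are constant, $\DF$ is linear with slope
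\begin{equation}\label{eq:slope}
(k-1)(k-2)+(l-1)(l-2)-(v-2)(v-3).
\end{equation}
Consequently $\DF$ is concave on each interval $[\binom k2,\binom{k+1}2]$.
\end{lemma}

\begin{proof}
By (\ref{eq:CS}), $\DF(e)=F(e)-F(e')$, where
\[
F(e)=2(v-1)e-C(v,e)=k(k-1)a+t(2a-1-t).
\]
The relation $e+e'=\binom v2$ says that $k(k-1)=b(2v-1-b)-2t-2u$. Substituting, and then using symmetry, we find
\begin{align*}
F(e)&=ab(2v-1-b)-2au-t(t+1),\\
F(e')&=ab(2v-1-a)-2bt-u(u+1).
\end{align*}
Subtraction gives (\ref{eq:diff}). The derivative of (\ref{eq:diff}) with respect to $e$ is $2(a+b-1-t-u)$, and this equals (\ref{eq:slope}) because $t+u=\binom v2-\binom k2-\binom l2$. As $e$ grows with $k$ fixed, $l$ does not increase, and so neither does the slope.
\end{proof}

At $t=0$, the identity (\ref{eq:diff}) can be written as
\begin{equation}\label{eq:tri}
\DF\left(\tbinom k2\right)=a(b-1)(l-k-1)+(a-u)(a-u-1).
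\end{equation}
The last term is a product of consecutive integers and is therefore nonnegative. Put $e_1=\binom{k_0-1}2$.

\begin{lemma}\label{lem:positive}
We have $\DF>0$ on $(3,e_1]$. If $\DF(e_0)\ge0$, then $\DF>0$ on $(3,e_0)$.
\end{lemma}

\begin{proof}
A concave function that is nonnegative at both ends of an interval and positive somewhere on it is positive throughout the interior. Since $\DF(3)=0<\DF(4)$, it suffices to prove that $\DF(e)>0$ for $e=\binom k2$ with $4\le k<k_0$.

Choose the representation of $e'$ with $u<l$. Then $b\ge1$, because $e>0$. From $e+k=\binom{k+1}2\le m$ we get $e'\ge\binom{k+1}2+k$. So $l\ge k+1$, and $u=k$ if $l=k+1$. Thus both terms of (\ref{eq:tri}) are nonnegative.

Suppose both vanish. Then $a-1\le u\le a$, and $b=1$ or $l=k+1$. If $b=1$, then $\binom k2=v-1-u\le k$. If $l=k+1$, then $v=k+a\ge k+u=2k$, so $k(k+1)=e+e'\ge\binom{2k}2$. Each conclusion is false for $k\ge4$.
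\end{proof}

Only the interval $[e_1,m]$ remains. Let
\[
f_1=\binom v2-\binom{k_0+1}2=e_0+2b_0-k_0=e_1+2b_0-1,
\]
and note that $f_1<m$. Expanding the definition of $q_0$, with $4b_0=v(v-1)-2k_0(k_0-1)$, gives
\begin{equation}\label{eq:q0}
q_0=(v-2)(v-3)-2(k_0-1)(k_0-2)=4b_0-4(v-k_0)+2.
\end{equation}
In particular $q_0$ is an even integer. Likewise the expression in (\ref{eq:pell}) equals $16b_0-8v+7$, so (\ref{eq:pell}) means that $2b_0\in\{v-1,v\}$. Finally, (\ref{eq:slope}) with $k=l=k_0$ shows that
\begin{equation}\label{eq:middle}
\DF(e)=q_0(m-e)\qquad\text{for }\max(e_0,f_1)\le e\le m.
\end{equation}

\medskip
\noindent\textbf{Case 1: $2b_0>k_0$.} Here $e_0<f_1<m$. At $e=e_0$ we have $l=k_0+1$ and $u=2b_0-k_0$, so (\ref{eq:tri}) gives
\[
\DF(e_0)=(v-2b_0)(v-2b_0-1)\ge0,
\]
with equality exactly when (\ref{eq:pell}) holds. By Lemma \ref{lem:positive}, $\DF>0$ on $(3,e_0)$. On $[e_0,m]$ the function $\DF$ is concave and nonnegative at both ends, and its slope drops strictly at $f_1$. So it is positive on $(e_0,m)$. Now (\ref{eq:middle}) forces $q_0>0$, and part 1 of the theorem holds.

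\medskip
\noindent\textbf{Case 2: $2b_0\le k_0$.} Here $f_1\le e_0$, so (\ref{eq:middle}) gives the sign of $\DF$ on all of $[e_0,m]$, and $\DF(e_0)=q_0b_0$. Condition (\ref{eq:pell}) fails, because $2b_0\le v-2$. If $q_0b_0\ge0$, then Lemma \ref{lem:positive} gives $\DF>0$ on $(3,e_0)$. This proves parts 1 and 3, and also part 2 when $b_0=0$.

Suppose finally that $q_0<0<b_0$, so that $e_1\le f_1\le e_0$. Apply (\ref{eq:diff}) at $f_1$ with $k=k_0-1$, $t=2b_0-1$, $l=k_0+1$ and $u=0$. Using (\ref{eq:q0}), together with $v-k_0\ge2$ and $q_0\le-2$, we obtain
\[
\DF(f_1)=2\bigl((v-k_0)^2-1\bigr)+(2b_0-1)\left(-\frac{q_0}2-1\right)>0.
\]
Since $\DF(e_1)\ge0$, concavity and Lemma \ref{lem:positive} give $\DF>0$ on $(3,f_1]$. On $[f_1,e_0]$ we have $k=k_0-1$ and $l=k_0$. By (\ref{eq:slope}), $\DF$ is linear there with slope $-q_1$, where
\[
q_1=q_0+2(k_0-2)=\tfrac14\bigl((2v-5)^2-2(2k_0-4)^2-1\bigr).
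\]
It falls from $\DF(f_1)>0$ to $\DF(e_0)=q_0b_0<0$. Hence $q_1>0$, and the sign changes exactly at
\[
e_0+\frac{q_0b_0}{q_1}=m-\frac{2b_0(k_0-2)}{q_1}=m-R_0.
\]
Together with (\ref{eq:middle}), this proves part 2 and completes the proof of Theorem \ref{thm:3}. \qed

\end{document}
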